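\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gve}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}
\newcommand{\ydu}{{}_U\mathbf{YD}^{U}}
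\newcommand{\vyd}{{}^{V}\mathbf{YD}_{V}}
\newcommand{\dualyd}{{}^{U_*}\mathbf{YD}_{U_*}}

\begin{document}

\title{Cartesian morphisms and the dual of an action bialgebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemla, Gavarini, and Kowalzig proved that a finitely generated projective left
bialgebroid $U$ and its dual $U_*$ have the same braided commutative
Yetter-Drinfeld algebras $R$, and that the action bialgebroid $U_*\# R$ is the
dual of $R\# U$. We give a short proof of this theorem, including its Hopf
algebroid part. Action bialgebroids over $U$ correspond to those morphisms out
of $U$ that are base changes on the underlying modules, and such morphisms
dualise. This yields the Yetter-Drinfeld structure over $U_*$ and the
isomorphism together, without comparing the two smash products.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

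An action groupoid can be recognised without mentioning the action. A morphism
$\mathcal H\to\mathcal G$ of groupoids is the projection of an action groupoid
exactly when it forms a cartesian square with the two source maps. Action Lie
algebroids have a similar description, see \cite{HigMac1, Mac}.

On the algebraic side, one starts from a left bialgebroid $(U,A)$ and a braided
commutative Yetter-Drinfeld (YD) algebra $R$ over it. The smash product $R\# U$
is then a left bialgebroid over $R$, called an {\em action} or {\em scalar
extension} bialgebroid. This is due to Brzezi\'nski and Militaru \cite{BrzMil}
for bialgebras, and to B\'alint and Szlach\'anyi \cite{BalSzl} in general. A
second basic construction is linear duality, which by Kadison and Szlach\'anyi
\cite{KadSzl} turns finitely generated projective left bialgebroids into right
ones.

Chemla, Gavarini, and Kowalzig showed that the two constructions commute
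\cite[Lem.~1.3 \& Thm.~2.7]{CGK}. We give a new proof of their result, which
appears below, with explicit formulae, as Theorem \ref{main}:

\begin{theorem*}
Suppose that the left bialgebroid $(U,A)$ is finitely generated projective as a
left $A$-module via its source map, and write $U_*$ for the dual of this module.
Braided commutative monoids $R$ in $\ydu$ are then the same as braided
commutative monoids in $\dualyd$, and
\[
U_*\# R\simeq\Hom_R(R\# U,R)
\]
as right bialgebroids over $R$. When $U$ is a right Hopf algebroid, both sides
are left Hopf algebroids, and are isomorphic as such.
\end{theorem*}

The proof in \cite{CGK} first carries the YD condition and the algebra axioms
over from $U$ to $U_*$, one at a time. It then compares the base actions,
products, and coproducts of the two right bialgebroids by means of dual bases.
We follow the groupoid picture instead. Call a morphism $(U,A)\to(H,R)$ of left
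bialgebroids {\em cartesian} if the induced map $R\otimes_A U\to H$ is
bijective. The theorem follows from two observations:
\begin{itemize}
\item[--] the cartesian morphisms out of $U$ are, up to isomorphism, the maps
$U\to R\# U$ (Example \ref{basic} and Proposition \ref{recognition});
\item[--] a cartesian morphism $U\to H$ induces a cartesian morphism
$U_*\to H_*$ (Proposition \ref{dualise}).
\end{itemize}
Hence $(R\# U)_*$ is an action bialgebroid over $U_*$. The saving comes from the
second step, where every identity only has to be tested on the image of $U$.
There the product and the target map of $H$ are those of $U$, so that neither
the action nor the coaction on $R$ enters the calculation.

The idea behind the first observation is not new. For bialgebras, the YD axioms
were extracted from the bialgebroid axioms in \cite[Thm.~4.1]{BrzMil}. A
recognition criterion for bialgebroids, phrased in terms of an auxiliary
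coaction on $H$, is given in \cite[Thm.~2.5]{CGK}, but is not used there to
prove duality. Our Proposition \ref{recognition} is a variant of it, with the
same action and coaction on $R$, and is proven in full. Dualising a fibrewise
bijective morphism without reversing its direction is familiar from vector
bundles, {\em cf.}~\cite{HigMac2}. The Hopf property is known to pass to action
bialgebroids \cite[Thm.~2.1]{CGK} and to duals \cite{Sch, Kow}; Lemma
\ref{galois} reproves both facts in a few lines. Our contribution is the second
observation and its use in deducing the theorem. Apart from the definitions, the
only results we assume are the existence of action bialgebroids and of duals,
both of which are needed to state the theorem. The further results of
\cite[\S3]{CGK} on Drinfeld functors are not treated here.

Section \ref{one} identifies action bialgebroids with cartesian morphisms.
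Section \ref{two} dualises these morphisms and deduces the theorem. Definitions
and the two existence results are collected in Appendices \ref{A} and \ref{B}.

\subsection*{Notation}
Algebras are associative and unital over a fixed commutative ring $k$, and maps
are $k$-linear. In every bialgebroid, $s$, $t$, and $\Delta$ stand for source,
target, and coproduct. Left bialgebroids have counit $\gve$ and lower Sweedler
indices, right ones have counit $\partial$ and upper indices. For an $A$-ring
$\iota\colon A\to R$, we write $arb$ for $\iota(a)r\iota(b)$. Every left-handed
statement has a right-handed {\em mirror image}, as explained in \S\ref{mirror}.

\section{Action bialgebroids as cartesian morphisms}
\label{one}

This section characterises action bialgebroids by a property of a morphism. No
finiteness assumption is made.

\subsection{Cartesian morphisms}
A morphism $(F,\iota)\colon(U,A)\to(H,R)$ of left bialgebroids is a pair of
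algebra maps $F\colon U\to H$ and $\iota\colon A\to R$ such that
\[
Fs=s\iota,\qquad Ft=t\iota,\qquad \gve F=\iota\gve,\qquad
\Delta(F(u))=F(u_{(1)})\otimes_R F(u_{(2)}).
\]

\begin{definition}
The morphism $(F,\iota)$ is {\em cartesian} if the left $R$-linear map
\[
\xi\colon R\otimes_A{}_\lact U\to{}_\lact H,\qquad r\otimes u\mapsto s(r)F(u),
\]
is bijective. In the mirror image, a morphism $(G,\iota)\colon(V,A)\to(K,R)$ of
right bialgebroids is {\em cartesian} if $\zeta\colon V_\bract\otimes_A R\to K$,
$v\otimes r\mapsto G(v)s(r)$, is bijective.
\end{definition}

If $(F,\iota)$ is cartesian, then $M\otimes_R{}_\lact H\simeq M\otimes_A{}_\lact U$
for every right $R$-module $M$. Take $M=H_\ract$ or $M=H_\bract$, and note that
$t(\iota a)\xi(r\otimes u)=\xi(r\otimes t(a)u)$ and
$\xi(r\otimes u)s(\iota a)=\xi(r\otimes us(a))$. This gives isomorphisms of left
$R$-modules
\begin{equation}
\label{square}
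R\otimes_A(U_\ract\otimes_A{}_\lact U)\simeq H_\ract\otimes_R{}_\lact H,
\qquad
R\otimes_A(U_\bract\otimes_A{}_\lact U)\simeq H_\bract\otimes_R{}_\lact H,
\end{equation}
both defined by $r\otimes u\otimes u'\mapsto s(r)F(u)\otimes F(u')$. Here the
base rings act on the left through the source map on the first factor.

\begin{example}
\label{basic}
For a braided commutative monoid $R$ in $\ydu$, put $F(u):=1\otimes u\in R\# U$.
By \eqref{Y1}, the map $F$ is multiplicative, and \eqref{Y2} with \eqref{Y4}
gives $t(\iota a)=1\otimes t(a)$. Compatibility with source, coproduct, and
counit is visible in \eqref{smash2}. Since $s(r)F(u)=r\otimes u$, the morphism
$(F,\iota)$ is cartesian. The action of $R\# U$ on its base algebra extends the
given one:
\begin{equation}
\label{sameaction}
F(u)\lh r=\gve\big(F(u)s(r)\big)=(u_{(1)}\lh r)\,\gve(u_{(2)})=u\lh r.
\end{equation}
\end{example}

\subsection{Recovering the Yetter-Drinfeld algebra}
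There are no other examples:

\begin{proposition}
\label{recognition}
Let $(F,\iota)\colon(U,A)\to(H,R)$ be a cartesian morphism of left bialgebroids.
Then
\[
u\lh r:=\gve\big(F(u)s(r)\big),\qquad
\rho(r)=r_{[0]}\otimes r_{[1]}:=\xi^{-1}(t(r))
\]
make $R$ a braided commutative monoid in $\ydu$, and $\xi\colon R\# U\to H$ is
an isomorphism of left bialgebroids over $R$.
\end{proposition}

\begin{proof}
By \eqref{measure}, the base algebra $R$ is a module algebra over $H$.
Restricting along $F$ gives \eqref{Y1}. The first identity in \eqref{commute}
reads $F(u)s(r)=s(u_{(1)}\lh r)F(u_{(2)})$, so $\xi$ takes the smash product
\eqref{smash1} to the product of $H$. It takes the source and target in
\eqref{smash2} to those of $H$ by definition. It does the same for coproduct and
counit, as these are left $R$-linear and compatible with $F$.

Each remaining axiom is an identity that holds in $H$, rewritten by means of
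$t(r)=s(r_{[0]})F(r_{[1]})$ and the injectivity of $\xi$. Since $t$ is
antimultiplicative and its image commutes with that of $s$, we have $t(1)=1$ and
\begin{align*}
t(arb)&=t(\iota b)\,t(r)\,t(\iota a)=s(r_{[0]})F\big(t(b)r_{[1]}t(a)\big),\\
t(rr')&=t(r')s(r_{[0]})F(r_{[1]})=s(r_{[0]})t(r')F(r_{[1]})
=s(r_{[0]}r'_{[0]})F(r'_{[1]}r_{[1]}),
\end{align*}
which are \eqref{Y2} and \eqref{Y4}. In \eqref{Y3}, counitality is
$\gve(t(r))=r$, and coassociativity is
\[
s(r_{[0]})F(r_{[1](1)})\otimes_R F(r_{[1](2)})
=\Delta(t(r))=1\otimes_R t(r)=t(r_{[0]})\otimes_R F(r_{[1]}),
\]
read through the first isomorphism in \eqref{square}. The second identity in
\eqref{commute} gives
\[
F(u)\,t(r)=t(u_{(2)}\lh r)\,F(u_{(1)}),
\]
whose two sides are the images under $\xi$ of the two sides of \eqref{Y5}.
Finally, \eqref{Y6} is
\[
rr'=\gve\big(s(r)t(r')\big)=\gve\big(t(r')s(r)\big)=r'_{[0]}(r'_{[1]}\lh r).
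\qedhere
\]
\end{proof}

\section{Cartesian morphisms and their duals}
\label{two}

Throughout this section, $(U,A)$ is a left bialgebroid for which ${}_\lact U$ is
finitely generated projective.

\subsection{Dualising a cartesian morphism}
The main step makes no reference to YD algebras.

\begin{proposition}
\label{dualise}
Let $(F,\iota)\colon(U,A)\to(H,R)$ be cartesian. Then ${}_\lact H$ is finitely
generated projective over $R$, and
\[
\langle G(\psi),F(u)\rangle=\iota\langle\psi,u\rangle
\]
defines a cartesian morphism $(G,\iota)\colon(U_*,A)\to(H_*,R)$ of right
bialgebroids.
\end{proposition}

\begin{proof}
The module ${}_\lact H\simeq R\otimes_A U$ is finitely generated projective, and
composition with $F$ identifies $H_*$ with $\Hom_A({}_\lact U,R)$. Thus $G$ is
well defined, and identities in $H_*$ can be tested on $F(U)$. Insert elements
of $F(U)$ into the formulae \eqref{dual1} and \eqref{dual2} that define the
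structure of $H_*$:
\begin{align*}
\langle G(\psi)G(\psi'),F(u)\rangle
&=\big\langle G(\psi'),F\big(t(\langle\psi,u_{(2)}\rangle)u_{(1)}\big)\big\rangle
=\iota\langle\psi\psi',u\rangle,\\
\langle s(\iota a)t(\iota b),F(u)\rangle
&=\gve\big(F(us(b))\big)\,\iota(a)=\iota\langle s(a)t(b),u\rangle,\\
\partial(G(\psi))&=\langle G(\psi),F(1)\rangle=\iota(\partial\psi).
\end{align*}
So $G$ preserves product, unit, source, target, and counit. Likewise,
\[
\big\langle G(\psi^{(1)})\otimes G(\psi^{(2)}),F(u)\otimes F(u')\big\rangle_s
=\iota\big\langle\psi^{(2)},us(\langle\psi^{(1)},u'\rangle)\big\rangle
=\iota\langle\psi,uu'\rangle
=\langle G(\psi),F(u)F(u')\rangle.
\]
By \eqref{square}, the elements $F(u)\otimes F(u')$ generate the left $R$-module
$H_\bract\otimes_R{}_\lact H$. Hence
$\Delta(G(\psi))=G(\psi^{(1)})\otimes G(\psi^{(2)})$ by \eqref{pairs}, and
$(G,\iota)$ is a morphism.

By \eqref{dual3}, we have $\langle G(\psi)s(r),F(u)\rangle=\langle\psi,u\rangle r$.
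Therefore $\zeta$ is the canonical map $U_*\otimes_A R\to\Hom_A({}_\lact U,R)$,
which is bijective because ${}_\lact U$ is finitely generated projective.
\end{proof}

\subsection{Hopf-Galois maps}
The maps $\alpha$ and $\beta$ of \S\ref{hopf} behave as follows under base
change and duality.

\begin{lemma}
\label{galois}
\leavevmode
\begin{enumerate}
\item For a cartesian morphism $(U,A)\to(H,R)$, the isomorphisms \eqref{square}
identify $\alpha_H$ with $R\otimes_A\alpha_U$. So $H$ is right Hopf if $U$ is.
\item The isomorphisms \eqref{pairs} and \eqref{pairt} identify $\beta_{U_*}$
with the transpose of $\alpha_U$. So $U_*$ is left Hopf if $U$ is right Hopf.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\alpha_H$ sends $s(r)F(u)\otimes F(u')$ to
$s(r)F(u_{(1)}u')\otimes F(u_{(2)})$, which is (i). For (ii), use
$\Delta(us(a))=u_{(1)}s(a)\otimes u_{(2)}$ and the two formulae in
\eqref{dual1}:
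\begin{align*}
\big\langle\beta_{U_*}(\psi'\otimes\psi),u\otimes u'\big\rangle_s
&=\big\langle\psi'\psi^{(2)},\,us(\langle\psi^{(1)},u'\rangle)\big\rangle\\
&=\big\langle\psi^{(2)},\,t(\langle\psi',u_{(2)}\rangle)\,u_{(1)}\,
   s(\langle\psi^{(1)},u'\rangle)\big\rangle\\
&=\big\langle\psi,\,t(\langle\psi',u_{(2)}\rangle)\,u_{(1)}u'\big\rangle
=\big\langle\psi'\otimes\psi,\alpha_U(u\otimes u')\big\rangle_t.\qedhere
\end{align*}
\end{proof}

\subsection{The duality theorem}
We can now prove the theorem from the Introduction.

\begin{theorem}
\label{main}
Let $(U,A)$ be a left bialgebroid with ${}_\lact U$ finitely generated
projective, and let $R$ be an $A$-ring.
\begin{enumerate}
\item The formulae
\begin{equation}
\label{dictionary}
r\rh\psi=r_{[0]}\langle\psi,r_{[1]}\rangle,\qquad
u\lh r=\langle r^{(-1)},u\rangle\,r^{(0)}
\end{equation}
define a bijection between the structures on $R$ of a braided commutative monoid
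in $\ydu$ and those of a braided commutative monoid in $\dualyd$.
\item For corresponding structures, the map
\[
\zeta\colon U_*\# R\to\Hom_R(R\# U,R),\qquad
\langle\zeta(\psi\otimes r),r'\otimes u\rangle=r'\langle\psi,u\rangle r,
\]
is an isomorphism of right bialgebroids over $R$.
\item If $U$ is a right Hopf algebroid, then $\zeta$ is an isomorphism of left
Hopf algebroids.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be a braided commutative monoid in $\ydu$, and put $H:=R\# U$. The
morphism $F\colon U\to H$ of Example \ref{basic} is cartesian, and so is
$G\colon U_*\to H_*$ by Proposition \ref{dualise}. By the mirror image of
Proposition \ref{recognition}, the algebra $R$ is a braided commutative monoid
in $\dualyd$, and $\zeta(\psi\otimes r)=G(\psi)s(r)$ is an isomorphism
$U_*\# R\to H_*$ of right bialgebroids. This is the map in (ii).

The new action and coaction on $R$ are $r\rh\psi=\partial(s(r)G(\psi))$ and
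$r^{(-1)}\otimes r^{(0)}=\zeta^{-1}(t(r))$. By \eqref{dual2}, \eqref{dual3}, and
\eqref{sameaction}, they satisfy
\[
r\rh\psi=\langle G(\psi),t(r)\rangle=r_{[0]}\langle\psi,r_{[1]}\rangle,\qquad
\langle r^{(-1)},u\rangle\,r^{(0)}=\langle t(r),F(u)\rangle=u\lh r,
\]
which is \eqref{dictionary}.

As $U$ is in turn the dual of $U_*$ (see \S\ref{duals}), the mirror image of
this argument makes every braided commutative monoid in $\dualyd$ into one in
$\ydu$. The resulting structures are again related by \eqref{dictionary},
because these two formulae are mirror images of each other. Moreover,
\eqref{dictionary} determines either structure from the other, since
$R\otimes_A U\simeq\Hom_A({U_*}_\bract,R)$ and
$U_*\otimes_A R\simeq\Hom_A({}_\lact U,R)$. The two constructions are therefore
mutually inverse, which proves (i) and (ii).

If $U$ is right Hopf, then so is $H$ by Lemma \ref{galois}\,(i), and $H_*$ is
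left Hopf by Lemma \ref{galois}\,(ii) applied to $H$. The map $\beta$ is built
from product and coproduct, so $\zeta$ intertwines $\beta_{U_*\# R}$ and
$\beta_{H_*}$. Hence the former is bijective too, and $\zeta$ intertwines the
inverses, that is, the translation maps. This proves (iii).
\end{proof}

\begin{rem}
For a dual basis $e_j\in U$, $e^j\in U_*$, the inverse of $\zeta$ is
$f\mapsto\sum_j e^j\otimes f(1\otimes e_j)$. This is the isomorphism of
\cite[Thm.~2.7]{CGK}, and \eqref{dictionary} is the correspondence used in
\cite[Lem.~1.3]{CGK}.
\end{rem}

\appendix

\section{Bialgebroids and Yetter-Drinfeld algebras}
\label{A}

Our conventions are those of \cite{CGK}; a general reference is \cite{Boe}.

\subsection{Left bialgebroids}
A {\em left bialgebroid} $(U,A)$ has algebra maps $s\colon A\to U$ and
$t\colon A^\op\to U$ with commuting images, which give four $A$-actions
\[
a\lact u\ract b:=s(a)t(b)u,\qquad a\blact u\bract b:=ut(a)s(b).
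\]
A triangle used as a subscript indicates the action in use. The bimodule
${}_\lact U_\ract$ is an $A$-coring whose coproduct is an algebra map into the
Takeuchi product, and whose counit satisfies $\gve(1)=1$ and
$\gve(uu')=\gve(us(\gve(u')))=\gve(ut(\gve(u')))$. In particular,
$\Delta(s(a))=s(a)\otimes1$ and $\Delta(t(a))=1\otimes t(a)$, and $U$ acts on
$A$ by $u\lh a:=\gve(us(a))=\gve(ut(a))$. Counitality, applied to $us(a)$ and to
$ut(a)$, gives
\begin{equation}
\label{commute}
us(a)=s(u_{(1)}\lh a)\,u_{(2)},\qquad ut(a)=t(u_{(2)}\lh a)\,u_{(1)}.
\end{equation}
The base algebra is a module algebra:
\begin{equation}
\label{measure}
s(a)t(b)\lh c=acb,\qquad u\lh1=\gve(u),\qquad
u\lh(ab)=(u_{(1)}\lh a)(u_{(2)}\lh b).
\end{equation}
The last identity follows from the first one in \eqref{commute} on multiplying
by $s(b)$ from the right and applying $\gve$.

\subsection{Braided commutative monoids}
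A {\em braided commutative monoid in} $\ydu$ is an $A$-ring $\iota\colon A\to R$
with a left $U$-action $\lh$ and a map $\rho\colon R\to R\otimes_A{}_\lact U$,
$r\mapsto r_{[0]}\otimes r_{[1]}$, such that
\begin{gather}
s(a)t(b)\lh r=arb,\quad u\lh1=\iota\gve(u),\quad
u\lh(rr')=(u_{(1)}\lh r)(u_{(2)}\lh r'),\tag{Y1}\label{Y1}\\
\rho(arb)=r_{[0]}\otimes t(b)r_{[1]}t(a),\tag{Y2}\label{Y2}\\
r_{[0]}\gve(r_{[1]})=r,\qquad
\rho(r_{[0]})\otimes r_{[1]}=r_{[0]}\otimes\Delta(r_{[1]}),\tag{Y3}\label{Y3}\\
\rho(1)=1\otimes1,\qquad
\rho(rr')=r_{[0]}r'_{[0]}\otimes r'_{[1]}r_{[1]},\tag{Y4}\label{Y4}\\
(u_{(1)}\lh r_{[0]})\otimes u_{(2)}r_{[1]}
=(u_{(2)}\lh r)_{[0]}\otimes(u_{(2)}\lh r)_{[1]}u_{(1)},\tag{Y5}\label{Y5}\\
rr'=r'_{[0]}(r'_{[1]}\lh r).\tag{Y6}\label{Y6}
\end{gather}
Axioms \eqref{Y2} and \eqref{Y3} say that $R$ is a right $U$-comodule whose
induced left $A$-action $r_{[0]}\gve(r_{[1]}s(a))$ is the given one. As for any
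comodule, the Takeuchi property
$ar_{[0]}\otimes r_{[1]}=r_{[0]}\otimes r_{[1]}s(a)$ then follows from
coassociativity and \eqref{commute}.

\subsection{Action bialgebroids}
For such a monoid, $R\# U:=R\otimes_A{}_\lact U$ is a left bialgebroid over $R$
with
\begin{gather}
(r\otimes u)(r'\otimes u')=r(u_{(1)}\lh r')\otimes u_{(2)}u',\label{smash1}\\
\begin{gathered}
s(r)=r\otimes1,\qquad t(r)=\rho(r),\qquad \gve(r\otimes u)=r\gve(u),\\
\Delta(r\otimes u)=(r\otimes u_{(1)})\otimes_R(1\otimes u_{(2)}).
\end{gathered}
\label{smash2}
\end{gather}
This is \cite[Thm.~4.1]{BrzMil} for $A=k$. The general case, in its right-handed
form, is in \cite[\S4]{BalSzl}; see also \cite{Boe}.

\subsection{Mirror images}
\label{mirror}
If $(U,A,s,t,\Delta,\gve)$ is a left bialgebroid, then
$(U^\op,A^\op,s,t,\Delta^{\mathrm{cop}},\gve)$ is a right bialgebroid, and every
right bialgebroid arises in this way. Replacing $R$ by $R^\op$ at the same time
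turns each definition, statement, and proof into its {\em mirror image}, in
which products, tensor factors, and actions are written in the reverse order.

Thus a right bialgebroid $(V,A)$ is a coring with respect to
${}_\blact V_\bract$, and acts on $A$ by $a\rh v=\partial(s(a)v)$. A braided
commutative monoid $R$ in $\vyd$ has a right action $\rh$ and a left coaction
$r\mapsto r^{(-1)}\otimes r^{(0)}\in V_\bract\otimes_A R$ that obey the mirror
images of \eqref{Y1}--\eqref{Y6}. The last two of these read
\[
r^{(-1)}v^{(1)}\otimes(r^{(0)}\rh v^{(2)})
=v^{(2)}(r\rh v^{(1)})^{(-1)}\otimes(r\rh v^{(1)})^{(0)},\qquad
rr'=(r'\rh r^{(-1)})r^{(0)}.
\]
The right action bialgebroid $V\# R:=V_\bract\otimes_A R$ has the structure maps
\begin{gather*}
(v\otimes r)(w\otimes r')=vw^{(1)}\otimes(r\rh w^{(2)})r',\qquad
s(r)=1\otimes r,\qquad t(r)=r^{(-1)}\otimes r^{(0)},\\
\Delta(v\otimes r)=(v^{(1)}\otimes1)\otimes_R(v^{(2)}\otimes r),\qquad
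\partial(v\otimes r)=\partial(v)r.
\end{gather*}

\section{Duals and Hopf algebroids}
\label{B}

\subsection{The left dual}
\label{duals}
Let ${}_\lact U$ be finitely generated projective, put
$U_*:=\Hom_A({}_\lact U,A)$, and write $\langle\psi,u\rangle:=\psi(u)$. By
\cite[Prop.~2.6]{KadSzl}, the module $U_*$ is a right bialgebroid over $A$, with
structure determined by
\begin{gather}
\langle\psi\psi',u\rangle
=\big\langle\psi',t(\langle\psi,u_{(2)}\rangle)u_{(1)}\big\rangle,\qquad
\big\langle\psi^{(2)},us(\langle\psi^{(1)},u'\rangle)\big\rangle
=\langle\psi,uu'\rangle,\label{dual1}\\
\langle s(a)t(b),u\rangle=(u\lh b)a,\qquad
\partial\psi=\langle\psi,1\rangle.\label{dual2}
\end{gather}
These formulae imply
\begin{equation}
\label{dual3}
\langle\psi s(a),u\rangle=\langle\psi,u\rangle a,\qquad
\langle s(a)\psi,u\rangle=\langle\psi,t(a)u\rangle,\qquad
\langle\psi t(a),u\rangle=\langle\psi,us(a)\rangle.
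\end{equation}
For every $A$-bimodule $M$, finite projectivity and the tensor-hom adjunction
give an isomorphism $U_*\otimes_A\Hom_A(M,A)\simeq\Hom_A(M\otimes_A{}_\lact U,A)$,
where all maps are left $A$-linear. In view of \eqref{dual3}, the cases
$M={}_\lact U_\bract$ and $M={}_\lact U_\ract$ are
\begin{align}
{U_*}_\bract\otimes_A{}_\blact U_*&\simeq\Hom_A(U_\bract\otimes_A{}_\lact U,A),&
\langle\psi\otimes\psi',u\otimes u'\rangle_s
&:=\big\langle\psi',us(\langle\psi,u'\rangle)\big\rangle,\label{pairs}\\
{U_*}_\bract\otimes_A{}_\lact U_*&\simeq\Hom_A(U_\ract\otimes_A{}_\lact U,A),&
\langle\psi\otimes\psi',u\otimes u'\rangle_t
&:=\big\langle\psi',t(\langle\psi,u'\rangle)u\big\rangle.\label{pairt}
\end{align}
In particular, the coproduct of $U_*$ is characterised by
$\langle\Delta\psi,u\otimes u'\rangle_s=\langle\psi,uu'\rangle$.

The module ${U_*}_\bract$ is finitely generated projective, with dual $U$. By
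\eqref{dual3}, the mirror image of either formula in \eqref{dual1} is the other
one. The mirror images of \eqref{dual2}, namely
$\langle\psi,t(b)s(a)\rangle=a(b\rh\psi)$ and $\gve(u)=\langle1,u\rangle$, hold
as well. So the mirror image of the duality construction, applied to $U_*$,
returns the left bialgebroid $U$, as noted in \cite{KadSzl}.

\subsection{Hopf algebroids}
\label{hopf}
For a left bialgebroid $(U,A)$ and a right bialgebroid $(V,A)$, the
{\em Hopf-Galois maps} that we use are
\begin{align*}
\alpha_U&\colon U_\bract\otimes_A{}_\lact U\to U_\ract\otimes_A{}_\lact U,&
u\otimes u'&\mapsto u_{(1)}u'\otimes u_{(2)},\\
\beta_V&\colon V_\bract\otimes_A{}_\lact V\to V_\bract\otimes_A{}_\blact V,&
v'\otimes v&\mapsto v^{(1)}\otimes v'v^{(2)}.
\end{align*}
The map $\alpha_U$ commutes with left multiplication by $s(A)$ on the first
factor. One calls $U$ a {\em right Hopf algebroid} if $\alpha_U$ is bijective,
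and $V$ a {\em left Hopf algebroid} if $\beta_V$ is bijective. In the latter
case, the {\em translation map} of $V$ is $v\mapsto\beta_V^{-1}(v\otimes1)$.

\end{document}
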